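# Exact stability analysis of planar solitons in dipolar BEC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bright, dark and grey planar solitons of a three-dimensional dipolar BEC are known in closed form. Their profiles feel the dipoles only through a renormalized interaction constant, but a ripple on the soliton plane feels the full nonlocal interaction. We show that the energy of a ripple on a dark or grey soliton is a sum of two squares and an exactly solvable Schrödinger form. This holds for any orientation, any speed, and any dipole strength at which the background is stable. We deduce that there is at most one growing mode per wave vector, and we find its long-wave growth rate exactly. A dark soliton is unstable precisely for qξ < 1, where q is the ripple wave number and ξ is the healing length along the soliton normal. A grey soliton moving parallel or perpendicular to the field has a single unstable band, whose edge we bound in closed form. Every planar bright, dark or grey soliton of the unconfined condensate is unstable.

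## I. Introduction

Planar solitons are among the few nonlinear excitations of a three-dimensional dipolar BEC that can be written explicitly. Nath, Pedri and Santos [1] noted that, for a dark soliton with its normal along the dipoles, the dipolar interaction only changes the coupling constant of the Gross-Pitaevskii (GP) equation. Andreev and Kuz'menkov [2] obtained twelve solutions of this kind: the bright, dark and grey solitons of the magnetized and electrically polarized BEC, moving parallel or perpendicular to the field. They did not consider stability.

Without dipoles, planar solitons break up under transverse perturbations [3,4]. Kuznetsov and Turitsyn [4] found the long-wave growth rate and the cutoff of this snake instability; see also Refs. [5,6]. With dipoles the outcome is not obvious. Numerical work indicates that dipolar forces can stabilize a dark soliton in an optical lattice [1] and in a quasi-two-dimensional trap [7].

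For the uniform three-dimensional gas, the closest earlier result is in Ref. [1]. It concerns a soliton at rest with its normal along the dipoles. The unstable band was found numerically, and the long-wave rate from a trial function. Instability has also been proved for the bright line soliton of the Davey-Stewartson system [8], a two-dimensional reduction of the dipolar equation. We know of no corresponding results for grey or obliquely oriented dark solitons. The criterion of Ref. [6] requires the energy of a perturbation to increase with its transverse wave number, whereas the dipolar energy can decrease.

In this paper we treat all speeds and orientations without approximation. The main step is to complete the square in the nonlocal energy, in the spirit of Bogomolny [9]. We combine the resulting identity with the standard method of counting modes by Pontryagin's theorem [10].

Section II describes the model, and Sec. III gives the linearized equations and the identity. Section IV recalls the unpolarized case. Section V states the general results, which Secs. VI and VII apply to the magnetized and electrically polarized BEC. Section VIII concludes. The proofs are in the Appendix.

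## II. Model

### A. Equation for the magnetized and electrically polarized BEC

Let the dipoles be aligned with a unit vector **l**. After the field of the dipoles is eliminated, the GP equation reads

$$i\hbar\partial_t\psi=-\frac{\hbar^2}{2m}\triangle\psi+\psi\,\hat U(|\psi|^2-n_0),\tag{1}$$

where $\hat U$ multiplies each Fourier component by

$$U(\mathbf k)=g_\parallel\cos^2\theta+g_\perp\sin^2\theta=\frac{\mathbf k\cdot\hat g\,\mathbf k}{|\mathbf k|^2}.$$

Here θ is the angle between **k** and **l**, and $\hat g$ is a symmetric tensor. The usual models differ only in its two eigenvalues.

| Model | $g_\parallel$ | $g_\perp$ |
|---|---|---|
| Magnetized BEC [2] | $g$ | $g-4\pi\mu^2$ |
| Electrically polarized BEC [2] | $g+4\pi d^2$ | $g$ |
| Integral GP equation [11] | $g(1+2\varepsilon_{dd})$ | $g(1-\varepsilon_{dd})$ |

The uniform state is stable only if $g_\parallel,g_\perp\ge0$. We assume this for dark and grey solitons.

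### B. Planar solitons

Let $\mathbf e_1$ be the soliton normal and $\mathbf e_2$ any unit vector in the soliton plane. Denote the corresponding coordinates by x and y, and put $g_{ij}=\mathbf e_i\cdot\hat g\,\mathbf e_j$. On functions of x alone, $\hat U$ is multiplication by $g_{11}$. The solutions of Refs. [1,2] therefore extend at once to any orientation.

We measure the density in units of $n_0$, lengths in units of $\xi=\hbar/\sqrt{m|g_{11}|n_0}$, and velocities in units of $c_s=\sqrt{|g_{11}|n_0/m}$. For $g_{11}>0$, in the rest frame of the background,

$$\psi=\varphi(x-ct)+ic,\qquad \varphi(x)=\beta\tanh\beta x,\qquad \beta=\sqrt{1-c^2}.\tag{2}$$

This is the dark soliton for $c=0$ and the grey soliton for $0<|c|<1$. We shall use $\varphi'=\beta^2-\varphi^2$ and $\varphi''=-2\varphi\varphi'$.

For $g_{11}<0$ there is the bright soliton $\psi=e^{it/2}\operatorname{sech}x$, together with its Galilean boosts. In this case $n_0$ is the peak density, and the constant term in Eq. (1) is dropped.

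## III. Linear excitations

### A. Equations for a ripple on the soliton

Consider a ripple with wave vector $q\mathbf e_2$, $q>0$, on the soliton (2). The dipoles enter through two numbers,

$$b=\frac{g_{12}}{g_{11}},\qquad \kappa=\frac{g_{11}g_{22}-g_{12}^2}{g_{11}^2}\ge0 .$$

We pass to the frame moving with velocity $c(\mathbf e_1+b\mathbf e_2)$. The component along $\mathbf e_2$ leaves the soliton unchanged, but it is essential for the identity below. Write the real and imaginary parts of the perturbation as $\mathrm{Re}(w_1e^{iqy})$ and $\mathrm{Re}(w_2e^{iqy})$. The density perturbation then has amplitude $\eta=2(\varphi w_1+cw_2)$.

Introduce the operators

$$P=-\partial_x^2+q^2,\quad M=\partial_x+ibq,\quad W=(-M^2+\kappa q^2)P^{-1},\quad H=P-2\varphi'.$$

Here $W\ge0$ is the operator $\hat U/g_{11}$ at transverse wave number q. The Pöschl-Teller operator H has one eigenvalue, $q^2-\beta^2$, with eigenfunction $\operatorname{sech}\beta x$. Its continuous spectrum is $[q^2,\infty)$.

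Linearization of Eq. (1) gives

$$\begin{aligned}2\partial_tw_1&=(Lw)_2\equiv Hw_2+2cMw_1+2cW\eta,\\-2\partial_tw_2&=(Lw)_1\equiv Hw_1-2cMw_2+2\varphi W\eta.\end{aligned}\tag{3}$$

Equivalently, $2\partial_tw=JLw$ with $J(v_1,v_2)=(v_2,-v_1)$. An *unstable mode* is a solution $w\propto e^{\lambda t}$ with $\mathrm{Re}\,\lambda>0$ that belongs to the Sobolev space $\mathcal H^1(\mathbb R)$.

### B. Energy of the ripple

The operator L is self-adjoint for the product $\langle u,v\rangle=\int\bar uv\,dx$. Equations (3) conserve the energy

$$Q(w)=\langle w,Lw\rangle=\langle w_1,Hw_1\rangle+\langle w_2,Hw_2\rangle+4c\,\mathrm{Re}\langle Mw_1,w_2\rangle+\langle\eta,W\eta\rangle .$$

Define $F=w_1-MP^{-1}\eta$ and $f=qP^{-1}\eta$. Our basic identity is

$$\boxed{\,Q(w)=\langle F,PF\rangle+\kappa\langle f,Pf\rangle+\langle w_2,Hw_2\rangle\,}\tag{4}$$

To verify it, use $M^*=-M$ to expand

$$\langle F,PF\rangle+\kappa\langle f,Pf\rangle=\langle w_1,Pw_1\rangle+2\,\mathrm{Re}\langle Mw_1,\eta\rangle+\langle\eta,W\eta\rangle .$$

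Integration by parts gives

$$2\,\mathrm{Re}\langle Mw_1,\eta\rangle=-2\langle w_1,\varphi'w_1\rangle+4c\,\mathrm{Re}\langle Mw_1,w_2\rangle,$$

and Eq. (4) follows. The dipoles thus enter only through nonnegative terms. Negative energy can come only from the single bound state of H.

The component $w_1$ can also be eliminated exactly (Appendix B):

$$\min_{w_1}Q=\langle w_2,Nw_2\rangle,\qquad N=H+4\kappa c^2q^2K^{-1},\qquad K=P+2\varphi'+4\varphi W\varphi .\tag{5}$$

## IV. Solitons in unpolarized BEC

Without dipoles, $b=0$, $\kappa=1$ and $K=H+4\beta^2$, so N is a function of H. The bound state makes N negative exactly when $q<\bar q(1)$, where

$$\bar q(\kappa)^2=\sqrt{(\beta^2+2\kappa c^2)^2+3\beta^4}-\beta^2-2\kappa c^2 .\tag{6}$$

The function $\bar q(\kappa)$ is the positive root of $(\beta^2-q^2)(q^2+3\beta^2)=4\kappa c^2q^2$.

The value $\bar q(1)^2=2\sqrt{1-c^2+c^4}-1-c^2$ is the known cutoff [4], which provides a check on Eq. (5). The known long-wave growth rate is $\lambda\simeq\beta q/\sqrt3$ [4].

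## V. Solitons in dipolar BEC

### A. Arbitrary speed and orientation

The following two statements hold for all $|c|<1$ and all b.

**(i)** *For each q there is at most one unstable mode, and its eigenvalue is simple. There is none for $q\ge\beta$. An unstable mode satisfies*

$$|\lambda|\le\beta q\sqrt{\max(1,\,b^2+\kappa)/3}.\tag{7}$$

**(ii)** *If $\kappa>0$, an unstable mode exists for all sufficiently small q, and*

$$\lambda=\beta q\sqrt{\kappa/3}\;[1+o(1)],\qquad q\to0.\tag{8}$$

In physical units, a long ripple on a soliton of speed v grows at the rate

$$\Gamma\simeq q\,\sqrt{\frac{c_s^2-v^2}{3}}\;\frac{\sqrt{g_{11}g_{22}-g_{12}^2}}{g_{11}} .\tag{9}$$

It also drifts along the soliton plane with velocity $v\,g_{12}/g_{11}$. For $v=0$ and $\mathbf e_1=\mathbf l$, Eq. (9) agrees with the variational result of Ref. [1].

### B. Dark soliton

**(iii)** *For any orientation of the dark soliton and any direction of the ripple, there is exactly one unstable mode if $0<q<1$, and its λ is real. There is none if $q\ge1$.*

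In units of 1/ξ, the unstable band is therefore independent of the dipole strength. In a rectangular periodic cell in its own plane, a dark soliton has no growing mode if and only if both sides are at most $2\pi\xi$.

### C. Grey soliton

**(iv)** *Let $b=0$. There is a number $q_c\in(0,\beta]$ such that there is exactly one unstable mode, with real λ, for $0<q<q_c$, and none for $q\ge q_c$. The cutoff $q_c$ is a nonincreasing function of κ. It equals β when $\kappa=0$, and for $\kappa>0$*

$$\min\{\bar q(1),\bar q(\kappa)\}\le q_c\le\max\{\bar q(1),\bar q(\kappa)\}.\tag{10}$$

For the dark soliton we put $q_c=1$. In both (iii) and (iv), every solution of Eqs. (3) with $q>q_c$ stays bounded in $\mathcal H^1$.

If the soliton moves parallel or perpendicular to the field, $\mathbf e_1$ is an eigenvector of $\hat g$, and $b=0$ for every ripple. For an oblique soliton, $b=0$ for ripples along $\mathbf l\times\mathbf e_1$. Hence every grey soliton is unstable in three dimensions.

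The instability persists in the full equation.

**(v)** *Let $bc=0$ and $q_c/2<q<q_c$. For small ε there are smooth initial perturbations of size ε, with period $2\pi/q$ in y, that have the following property. At time $\lambda^{-1}\ln(1/\varepsilon)+O(1)$, the solution of Eq. (1) is at a distance from all y-independent functions that is bounded below independently of ε. The distance is measured in $L^2$ over one period.*

### D. Bright soliton

**(vi)** *For any $\hat g$ with $g_{11}<0$ and any direction of the ripple, the bright soliton has an unstable mode for all sufficiently small q.*

## VI. Solitons in magnetized BEC

For dark and grey solitons we take $g>4\pi\mu^2$.

### A. Propagation perpendicular to the magnetic field

Let χ be the angle between the ripple wave vector and the field. Then

$$g_{11}=g-4\pi\mu^2,\qquad \kappa=1+\frac{4\pi\mu^2\cos^2\chi}{g-4\pi\mu^2}.$$

By Eq. (8), long ripples grow fastest when their wave vector is along the field. For a grey soliton, $\bar q(\kappa)\le q_c\le\bar q(1)$. The largest cutoff is exactly $\bar q(1)$, and it is attained for ripples across the field.

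### B. Propagation parallel to the magnetic field

Here $g_{11}=g$ and $\kappa=1-4\pi\mu^2/g$ for every ripple. The soliton profile does not depend on the magnetization [2], but its stability does. The long-wave growth rate is reduced by the factor $\sqrt{1-4\pi\mu^2/g}$. At the same time the cutoff of the grey soliton satisfies $\bar q(1)\le q_c\le\bar q(\kappa)$. In the limiting case $g=4\pi\mu^2$ the instability survives, and its band is exactly $0<q<\beta$.

## VII. Solitons in electrically polarized BEC

For dark and grey solitons we take $g>0$.

### A. Propagation perpendicular to the electric field

Now $g_{11}=g$ and $\kappa=1+(4\pi d^2/g)\cos^2\chi$. The profile is that of the unpolarized BEC [2], but long ripples grow faster by the factor $\sqrt\kappa$. The cutoff of the grey soliton lies in $[\bar q(\kappa),\bar q(1)]$.

### B. Propagation parallel to the electric field

In this case $g_{11}=g+4\pi d^2$ and $\kappa=g/(g+4\pi d^2)$. The cutoff of the grey soliton lies in $[\bar q(1),\bar q(\kappa)]$. For the dark soliton, Eq. (9) gives $\Gamma\simeq q\sqrt{gn_0/3m}$, which does not contain the dipole moment. In physical units its unstable band is $q<\sqrt{m(g+4\pi d^2)n_0}/\hbar$, and it widens with polarization.

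## VIII. Conclusions

The identity (4) reduces the transverse stability of planar dipolar solitons to the spectrum of a solvable one-dimensional operator. It gives the number of unstable modes, a bound on their growth rate, and the exact long-wave rate. It also gives the exact unstable band of every dark soliton, and a single sharp cutoff for the grey solitons of Ref. [2]. All twelve solitons of Ref. [2], and their oblique versions, are unstable in an unconfined condensate. The stabilization reported in Refs. [1,7] must therefore rely on ingredients absent from Eq. (1), such as a lattice or a trap.

The results concern the mean-field equation, and the statements of stability are linear. One case is only partly resolved: ripples with $b\ne0$ on an oblique grey soliton. Statements (i) and (ii) apply to them, but we have not shown that their unstable wave numbers form a single interval.

## Appendix

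Below, C denotes positive constants. A form is called coercive if it is bounded below by a positive multiple of the squared $\mathcal H^1$ norm.

### A. The energy is coercive on a hyperplane

Put $h=H-q^2$ and $\tau=\tanh\beta x$. For $v\in\mathcal H^1$,

$$\langle v,hv\rangle=\beta\int_{-1}^1\big[(1-\tau^2)|\partial_\tau v|^2-2|v|^2\big]d\tau .$$

Expand v in Legendre polynomials as $v=v_0+v_1\tau+r$, where r contains the degrees $\ell\ge2$ and $v_0=\langle\varphi',v\rangle/2\beta$. The Legendre eigenvalues are $\ell(\ell+1)$. Hence $\|r'\|^2\ge6\langle r,\varphi'r\rangle$, and

$$\langle v,Hv\rangle\ge q^2\|v\|^2+\tfrac23\|r'\|^2-\beta^{-1}|\langle\varphi',v\rangle|^2 .\tag{11}$$

We claim that, for fixed $q>0$, the form

$$Q_+(w)=Q(w)+\beta^{-1}|\langle\varphi',w_2\rangle|^2$$

is coercive. By Eqs. (4) and (11), $Q_+$ controls $\langle F,PF\rangle$ and $\|w_2\|^2$. It also controls $\|w_2'\|^2$, because $Q_+\ge\langle w_2,Hw_2\rangle$. Now $PF=Dw_1-2cMw_2$ with $D=P-2M\varphi$. It remains to show that $D:\mathcal H^1\to\mathcal H^{-1}$ is bounded below.

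The expansion following Eq. (4) gives

$$\|P^{-1/2}Dv\|^2\ge\langle v,Pv\rangle-2\langle v,\varphi'v\rangle .$$

The last term is compact on $\mathcal H^1$. If D were not bounded below, a weak limit would therefore give $v\ne0$ with $Dv=0$.

For such v, Kato's inequality $|v|''\ge\mathrm{Re}(\bar vv'')/|v|$ yields $|v|''+2(\varphi|v|)'-q^2|v|\ge0$ in the sense of distributions. Testing with $\zeta=\operatorname{sech}\epsilon x$ gives

$$\int|v|\,(\zeta''-2\varphi\zeta'-q^2\zeta)\,dx\ge0 .$$

The bracket is negative when $\epsilon^2+2\beta\epsilon<q^2$. Thus $v=0$, and the claim follows.

In particular, Q is coercive on the hyperplane $E=\{\langle\varphi',w_2\rangle=0\}$. The block $L_{11}=H+4\varphi W\varphi$ is coercive as well.

### B. Elimination of $w_1$

Put $Z=MF+\kappa qf$. Then $W\eta=Z-Mw_1$, and Eqs. (3) give

$$(Lw)_1=PF+2\varphi Z,\qquad (Lw)_2=Hw_2+2cZ .\tag{12}$$

At fixed $w_2$, the minimum of Q is attained where $(Lw)_1=0$, that is, where $PF=-2\varphi Z$. Using $Pf=q\eta$ and $qw_1=qF+Mf$, we find at this point

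$$\kappa q^2\eta=PZ-MPF=PZ+2M\varphi Z,$$

$$\kappa q^2w_1=MZ+WPF=MZ-2W\varphi Z .$$

Substitute these in $2cw_2=\eta-2\varphi w_1$ and use $M\varphi-\varphi M=\varphi'$. The result is $2c\kappa q^2w_2=KZ$. Since $K\ge P$ is invertible, $(Lw)_2=Nw_2$, which proves Eq. (5). For general w, completing the square gives

$$Q(w)=\langle w_2,Nw_2\rangle+\langle(Lw)_1,L_{11}^{-1}(Lw)_1\rangle .\tag{13}$$

If N is bounded below by a positive number, Q controls $\|w_2\|^2$ and is therefore coercive.

The operator N has negative spectrum for all small q. Indeed, $K\ge-\partial_x^2+2\varphi'$, so every function u obeys $|u(x)|^2\le C(1+|x|)\langle u,Ku\rangle$, uniformly in q. Let s be the normalized function $\operatorname{sech}\beta x$. Then

$$\langle s,K^{-1}s\rangle=\sup_u\frac{|\langle s,u\rangle|^2}{\langle u,Ku\rangle}\le C,$$

and so $\langle s,Ns\rangle\le-\beta^2+Cq^2$.

### C. Number of unstable modes: statement (i)

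The form $\langle z,Lw\rangle$ is conserved. Modes z and w with exponents λ′ and λ therefore satisfy

$$(\bar\lambda'+\lambda)\langle z,Lw\rangle=0 .\tag{14}$$

In particular, an unstable mode has $Q(w)=0$. If $Q\ge0$, this forces $Lw=0$ and hence $\lambda=0$, a contradiction. Since $N\ge H\ge q^2-\beta^2$, there is no unstable mode for $q\ge\beta$.

Suppose now that Q takes a negative value. Since Q is coercive on E, it is negative on the line that is Q-orthogonal to E. Thus $\mathcal H^1\times\mathcal H^1$, with the product $\langle z,Lw\rangle$, is a Pontryagin space with one negative square.

We use Pontryagin's theorem [10] in the following form. A bounded self-adjoint operator on such a space has an eigenvector of nonpositive square. Its nonreal spectrum is either empty or one complex-conjugate pair of algebraically simple eigenvalues.

The operator $iL^{-1}J$ is bounded, injective and self-adjoint in this product. Its eigenvalues ν correspond to modes with $\lambda=-i/2\nu$. We conclude that:

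- there is a mode with $\lambda\neq0$ and $Q(w)\le0$;
- the exponents off the imaginary axis, if there are any, form one simple pair $\lambda,-\bar\lambda$.

To prove the bound (7), take an unstable mode and insert $Q=0$ and $(Lw)_1=-2\lambda w_2$ in Eq. (13). The inequalities $N\ge H$, (11) and Cauchy-Schwarz give

$$4|\lambda|^2\langle w_2,L_{11}^{-1}w_2\rangle\le\beta^{-1}|\langle\varphi',w_2\rangle|^2\le\beta^{-1}\langle\varphi',L_{11}\varphi'\rangle\langle w_2,L_{11}^{-1}w_2\rangle .$$

Here $w_2\ne0$, because $w\notin E$. For $w=(\varphi',0)$ we have $PF=q^2\varphi'+ibq\varphi''$ and $Pf=-q\varphi''$. Equation (4) then gives

$$\langle\varphi',L_{11}\varphi'\rangle=q^2\int\frac{q^2+(b^2+\kappa)k^2}{q^2+k^2}\,|\widehat{\varphi'}(k)|^2\frac{dk}{2\pi},$$

where a term odd in k has dropped out. Since $\|\varphi'\|^2=4\beta^3/3$, the bound (7) follows.

### D. The unstable band: statements (iii) and (iv)

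Let $bc=0$. Then an antiunitary map $\mathcal C$ commutes with both L and J. For $b=0$ it is complex conjugation, and for $c=0$ it is $w(x)\mapsto\overline{w(-x)}$.

Suppose that N has negative spectrum, and take a mode with $\lambda\ne0$ and $Q(w)\le0$. The mode $\mathcal Cw$ has exponent $\bar\lambda$ and the same energy. By Eq. (14), $\langle\mathcal Cw,Lw\rangle=0$. Hence $Q\le0$ on the span of w and $\mathcal Cw$. A two-dimensional span would meet E nontrivially, so the two modes are proportional and λ is real. One member of the pair $\pm\lambda$ is positive.

For $bc=0$, therefore, an unstable mode exists if and only if N has negative spectrum. If $c\kappa=0$, then $N=H$, and the condition is $q<\beta$. This proves (iii), and (iv) for $\kappa=0$.

Now let $b=0$ and $\kappa>0$. We have

$$\frac{K}{\kappa q^2}=\frac1\kappa+\frac{-\partial_x^2+2\varphi'}{\kappa q^2}+4\varphi\left[\frac{-\partial_x^2P^{-1}}{\kappa q^2}+P^{-1}\right]\varphi .\tag{15}$$

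Each term is nonnegative and nonincreasing in both q and κ. Hence $N-q^2$ is nondecreasing in both variables. The bottom of the spectrum of N is thus strictly increasing in q, and it is continuous. It is negative for small q and nonnegative at $q=\beta$. It has exactly one zero $q_c$, which is nonincreasing in κ. For $q>q_c$ the conserved form Q is coercive, so perturbations stay bounded.

Finally, $K=H+4\beta^2+4(\kappa-1)q^2\varphi P^{-1}\varphi$ is nondecreasing in κ, while $K/\kappa$ is nonincreasing by Eq. (15). Therefore K lies between $H+4\beta^2$ and $\kappa(H+4\beta^2)$. It follows that N lies between

$$H+4\kappa c^2q^2(H+4\beta^2)^{-1}\quad\text{and}\quad H+4c^2q^2(H+4\beta^2)^{-1}.$$

These functions of H have negative spectrum exactly for $q<\bar q(\kappa)$ and $q<\bar q(1)$, respectively. This proves Eq. (10).

### E. Long waves: statement (ii)

Fix b, c and $\kappa>0$, and let $q\to0$. By Appendices B and C there is a mode with $Q(w)\le0$. It does not lie in E, so we may normalize it by $\langle\varphi',w_2\rangle=2\beta$. Write $w_2=1+a\tau+r$ as in Appendix A. Equations (4) and (11) give

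$$\langle F,PF\rangle+\kappa\langle f,Pf\rangle+q^2\|w_2\|^2+\tfrac23\|r'\|^2\le4\beta .$$

This bound has three consequences.

- Since $\sup|F|^2\le\langle F,PF\rangle/2q$, we have $qF\to0$ uniformly. Likewise $qf\to0$.
- Since $\langle r,\varphi'r\rangle\le\|r'\|^2/6$, we have $|r(x)|\le C(1+|x|^{1/2})$.
- The function $qw_2$ is bounded in $L^2$, while $\tau\notin L^2$. Hence $qa\to0$, and $qw_2\to0$ locally uniformly.

By Eq. (12), the mode satisfies

$$PF+2\varphi Z=-2\lambda w_2,\qquad Hw_2+2cZ=2\lambda w_1 .\tag{16}$$

Take the scalar product of the first equation with φ′ and use $2\varphi\varphi'=-\varphi''$. The terms $\langle\varphi'',F'\rangle$ cancel, leaving

$$-4\beta\,\lambda/q=q\langle\varphi',F\rangle+ib\langle\varphi',F'\rangle+\kappa\langle\varphi',f'\rangle .\tag{17}$$

Thus $\lambda/q$ is bounded. Any sequence $q\to0$ has a subsequence along which $\lambda/q\to\Lambda$, $F'\to\gamma$ and $f'\to p$ weakly in $L^2$, and $r\to r_0$ locally uniformly with $r_0'\in L^2$. In the sense of distributions we then have $Z\to\gamma$ and $qw_1=qF+Mf\to p$.

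The first of Eqs. (16) becomes $\gamma'=2\varphi\gamma$. Its solutions are multiples of $\cosh^2\beta x$, so $\gamma=0$. The relation $Pf=2q(\varphi w_1+cw_2)$ becomes $p'=-2\varphi p$, so $p=X\varphi'$ for a constant X. Equation (17) now gives

$$\Lambda=-\kappa\beta^2X/3 .$$

Since $h1=-2\varphi'$ and $h\tau=0$, the second of Eqs. (16) becomes

$$-r_0''=2\varphi'r_0+2(1+\Lambda X)\varphi' .$$

The right side is integrable. Therefore $r_0'$ has limits at $\pm\infty$, and they vanish because $r_0'\in L^2$. Also $\langle\varphi',r_0\rangle=0$ by dominated convergence. Integration over the line yields $\Lambda X=-1$, and hence $\Lambda^2=\kappa\beta^2/3$.

So every mode with $Q\le0$ has $\lambda^2/q^2\to\kappa\beta^2/3$. For small q its exponent is off the imaginary axis, and an unstable mode exists by Appendix C. That mode has $Q=0$, so it obeys Eq. (8).

### F. Nonlinear instability: statement (v)

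We use the standard bootstrap argument from linear to nonlinear instability [12]. Consider perturbations that have period $2\pi/q$ in y and do not depend on the third coordinate. We first bound the linear evolution of each harmonic $jq$ in $\mathcal H^1$.

For $|j|\ge2$, the form Q is coercive because $|j|q>q_c$. The bound is uniform in j, since P dominates the other terms at large $|j|$. These harmonics stay bounded.

For $|j|=1$, the modes with exponents $\pm\lambda$ span a plane on which Q is nondegenerate and indefinite. On its Q-orthogonal complement, which is invariant, Q is coercive. The growth is therefore at most $Ce^{\lambda t}$.

For $j=0$, Eq. (4) becomes $Q=\|w_1'+\eta\|^2+\langle w_2,hw_2\rangle$, so $Q_+\ge0$. Since $L(\varphi',0)=0$, both $\langle\varphi',w_2\rangle$ and $Q_+$ are conserved. Cauchy-Schwarz for $Q_+$ gives $\|Lw(t)\|_{\mathcal H^{-1}}\le C\|w(0)\|_{\mathcal H^1}$. Thus $\|w\|_{\mathcal H^{-1}}$ grows at most linearly. So does $\|w\|_{\mathcal H^1}$, by the inequality $\|w\|^2_{\mathcal H^1}\le C(|Q|+\|w\|^2_{\mathcal H^{-1}})$.

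The linear propagator is therefore bounded by $Ce^{\lambda t}$ in $\mathcal H^1$. The same bound holds in $\mathcal H^3$, because the propagator commutes with the elliptic operator JL.

The space $\mathcal H^3$ is an algebra on which $\hat U$ is bounded. Hence Eq. (1) is locally well posed for such perturbations, and its nonlinear remainder is $O(\|w\|_{\mathcal H^3}^2)$ for small w.

Take initial data $\varepsilon w_+$, where $w_+$ is the real unstable mode, normalized in $\mathcal H^3$. As long as $\|w(t)\|_{\mathcal H^3}\le2\varepsilon e^{\lambda t}\le1$, Duhamel's formula gives

$$\|w(t)-\varepsilon e^{\lambda t}w_+\|_{\mathcal H^3}\le C\varepsilon^2e^{2\lambda t}.$$

By continuity, this estimate holds until $\varepsilon e^{\lambda t}$ reaches a small fixed number ϑ. At that time the y-dependent part of the solution has $L^2$ norm at least $\vartheta\|w_+\|-C\vartheta^2>0$.

### G. Bright soliton: statement (vi)

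Let $s=\operatorname{sech}x$, and let W now denote $\hat U/|g_{11}|$ at transverse wave number q. The linearized equations are $2\partial_tw_1=L_-w_2$ and $2\partial_tw_2=-L_+w_1$, where

$$L_-=P+1-2s^2\ge q^2,\qquad L_+=L_-+4sWs .$$

As $q\to0$, the symbol of W stays bounded and tends to −1 for every $k\ne0$. Hence

$$\langle s,L_+s\rangle=2q^2+4\langle s^2,Ws^2\rangle\to-16/3 .$$

For small q, the self-adjoint operator $L_-^{1/2}L_+L_-^{1/2}$ thus has negative spectrum. It is a relatively compact perturbation of the positive operator $L_-^2$. It therefore has a negative eigenvalue $-4\lambda^2$, which gives an unstable mode.
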